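\documentclass{amsart}

\usepackage{amssymb,amsthm,bm,enumerate,mathtools}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}

\title[On sharp spherical configurations]{On sharp spherical configurations \\ with four, five, or six distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a spherical $s$-distance $(2s-1)$-design in dimension at least three is a tight design whenever $s\in\{4,5,6\}$.
For $s=4$, this proves a folklore conjecture recorded by Boyvalenkov and Safaei, who verified it by computer in dimensions up to $1000$.
It also follows that in dimension at least three there is no $5$-distance $9$-design, and that the shortest vectors of the Leech lattice give the only $6$-distance $11$-design.
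The proof rests on a $p$-adic argument that resembles the vanishing polynomial method of Lansdown, Martin, Munemasa, Suda, and Tanaka.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a nonempty finite subset of the unit sphere $S^{m-1}\subset\mathbb{R}^m$.
Following Delsarte, Goethals, and Seidel \cite{DGS}, we call $\Omega$ a \emph{spherical $t$-design} if each polynomial of degree at most $t$ has the same average over $\Omega$ as over $S^{m-1}$.
We call $\Omega$ an \emph{$s$-distance set} if exactly $s$ numbers occur as inner products of two distinct points of $\Omega$.
An $s$-distance $t$-design satisfies $t\leqslant 2s$, and an $s$-distance $(2s-1)$-design is called a \emph{sharp configuration}.
Levenshtein \cite{Lev} proved that sharp configurations are optimal spherical codes, and Cohn and Kumar \cite{CK} proved that they are universally optimal for energy.

By \cite{DGS}, a sharp configuration with $s$ distances satisfies
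\begin{equation}\label{DGS bounds}
    2\binom{m+s-2}{s-1}\leqslant|\Omega|\leqslant\binom{m+s-1}{s}+\binom{m+s-2}{s-1}.
\end{equation}
A $(2s-1)$-design attaining the lower bound is called \emph{tight}, and every tight $(2s-1)$-design is an antipodal sharp configuration.
The $240$ roots of $\mathrm{E}_8$ and the $196560$ shortest vectors of the Leech lattice give examples with $s=4$ and $s=6$, respectively.
Bannai and Damerell \cite{BD1,BD2} showed that, for $m\geqslant3$, a tight $7$-design requires $m=3k^2-4$ for an integer $k$, a tight $9$-design does not exist, and a tight $11$-design requires $m=24$.
The tight $11$-design is unique up to orthogonal transformation by Bannai and Sloane \cite{BSl}.

Sharp configurations need not be tight designs.
There is, for instance, a $3$-distance $5$-design with $891$ points in $S^{21}$.
For $s=4$, however, a folklore conjecture asserts that they are always tight.
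It was put in writing by Boyvalenkov and Safaei \cite[Conjecture~2]{BS4}.\footnote{The circle has to be excluded because of the regular $9$-gon.}
They proved that $m$ divides $12|\Omega|$ and that $m+1$ divides $4|\Omega|^2$, and then confirmed the conjecture for $m\leqslant1000$ by computer.
Our main result settles the conjecture, together with its analogues for the next two values of $s$:

\begin{maintheorem}\label{main theorem}
Let $m\geqslant3$ and $s\in\{4,5,6\}$.
Then every $s$-distance $(2s-1)$-design in $S^{m-1}$ is a tight $(2s-1)$-design.
In particular, the following hold:
\begin{enumerate}[\upshape(a)]
\item a $4$-distance $7$-design is antipodal and has $2\binom{m+2}{3}$ points, and $m=3k^2-4$ for some integer $k$;
\item there is no $5$-distance $9$-design;
\item a $6$-distance $11$-design is similar to the set of shortest vectors of the Leech lattice.
\end{enumerate}
\end{maintheorem}

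The existence of tight $7$-designs is a separate question, which we do not address.
They are known for $k=2,3$, and do not exist for $k=4,5$ or for infinitely many other $k$; see \cite{BMV,NV}.
By Theorem~\ref{main theorem}, these results now apply to all $4$-distance $7$-designs.

Our argument resembles the polynomial method of Lansdown, Martin, Munemasa, Suda, and Tanaka \cite[Section~3]{LMMST}, which builds on an observation of Bannai.
To bound the strength of a design, they fix two of its points $\bm{x},\bm{y}$ and construct a polynomial in $\bm{\xi}\cdot\bm{x}$ and $\bm{\xi}\cdot\bm{y}$ that vanishes on the design.
The square of this polynomial has a nonzero spherical average, so its degree exceeds the strength.
We use polynomials in $\bm{\xi}\cdot\bm{x}$ and $\bm{\xi}\cdot\bm{y}$ that vanish on $\Omega$ only \emph{modulo a power of a prime $p$}.
The role of positivity is played by the choice of the two points: when $p$ divides the denominator of $\bm{x}\cdot\bm{y}$, one or two terms of the spherical average dominate $p$-adically.
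For $s=4$, the outcome is that a certain explicit number in the interval $(1,2]$ is an integer, and this number equals $2$ only for tight designs.

We also rely on the theorem of Boyvalenkov, Nozaki, and Safaei \cite{BNS} that, for $m\geqslant3$, an $s$-distance $t$-design with $s\geqslant3$ and $t\geqslant2s-2$ has rational inner products unless it is the icosahedron.
Exploiting rationality through Newton polygons goes back, in this subject, to Bannai and Damerell.
Valuations were applied to the product of the valencies in \cite{BS3,BS4}; the conditions used here come from the intersection numbers instead.
No computer calculation is needed.

Section~\ref{sec: sharp} expresses the parameters of a sharp configuration through $m$ and one rational number $\sigma$.
Section~\ref{sec: method} develops the method and applies it to the primes in the denominator of $\sigma$.
Section~\ref{sec: proof} proves Theorem~\ref{main theorem}, and Section~\ref{sec: remarks} contains a corollary and some open questions.

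\section{Sharp configurations}\label{sec: sharp}

The consequences (a)--(c) follow from the first statement of Theorem~\ref{main theorem} and the results quoted above.
It therefore suffices to derive a contradiction from the following.

\begin{assumption}\label{assumption}
In Sections~\ref{sec: sharp}--\ref{sec: proof}, let $m\geqslant3$ and $s\in\{4,5,6\}$, and let $\Omega\subset S^{m-1}$ be an $s$-distance $(2s-1)$-design that is not a tight $(2s-1)$-design.
Let $\alpha_1,\dots,\alpha_s$ be the inner products of distinct points of $\Omega$; these are rational by \cite{BNS}.
Write
\begin{equation*}
    F(u)=\prod_{i=1}^s(u-\alpha_i)=\sum_{j=0}^sf_ju^{s-j},\qquad \sigma=f_1=-(\alpha_1+\dots+\alpha_s).
\end{equation*}
\end{assumption}

The monic Gegenbauer polynomials
\begin{equation}\label{Gegenbauer}
    C_l(u)=\sum_{k\geqslant0}(-1)^k\binom{l}{2k}\frac{(2k-1)!!\,u^{l-2k}}{(m+2l-4)(m+2l-6)\cdots(m+2l-2k-2)}
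\end{equation}
are orthogonal on $[-1,1]$ for the weight $(1-u^2)^{(m-3)/2}$.
They satisfy $(m-1)C_l'(1)=l(m+l-2)C_l(1)$.

For polynomials $g$ and $h$, let $g*h$ be the polynomial such that
\begin{equation*}
    (g*h)(\bm{x}\cdot\bm{y})=|\Omega|\int_{S^{m-1}}g(\bm{\xi}\cdot\bm{x})h(\bm{\xi}\cdot\bm{y})\,\mathrm{d}\bm{\xi}\qquad(\bm{x},\bm{y}\in S^{m-1}),
\end{equation*}
where the surface measure has total mass one.
The design property gives
\begin{equation}\label{design}
    (g*h)(\bm{x}\cdot\bm{y})=\sum_{\bm{\xi}\in\Omega}g(\bm{\xi}\cdot\bm{x})h(\bm{\xi}\cdot\bm{y})\qquad(\deg g+\deg h\leqslant2s-1).
\end{equation}
Set $M_0=|\Omega|$ and $M_{j+1}=M_j/(m+2j)$ for $j\geqslant0$.
Passing to a Gaussian integral and using Wick's formula, we find that $u^i*u^j=0$ if $i+j$ is odd, and that otherwise
\begin{equation}\label{Wick}
    u^i*u^j=M_{(i+j)/2}\,w_{i,j}(u).
\end{equation}
Here, the coefficient of $u^k$ in $w_{i,j}$ counts the perfect matchings of $i$ red and $j$ blue points with exactly $k$ mixed pairs.
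Thus $w_{i,j}\in\mathbb{Z}[u]$ has degree $\min\{i,j\}$, and $w_{i,i}-i!\,u^i$ has degree at most $i-2$.
For example,
\begin{equation}\label{w examples}
    w_{3,3}=6u^3+9u,\qquad w_{5,5}=120u^5+600u^3+225u.
\end{equation}
By the Funk--Hecke formula and \eqref{Wick}, we also have
\begin{equation}\label{Funk-Hecke}
    C_k*C_l=\delta_{k,l}\,c_lC_l,\qquad\text{where } c_l=l!\,M_l.
\end{equation}

Define
\begin{equation*}
    W=\frac{m-1}{\sigma}+m+2s-3,\qquad \omega=\frac{C_s(1)}{m-1}=\frac{m(m+1)\cdots(m+s-3)}{m(m+2)\cdots(m+2s-4)}.
\end{equation*}
The next lemma restates known results \cite{DGS,Lev} in this notation.

\begin{lemma}\label{shape of F}
We have $\sigma>0$ and
\begin{equation*}
    F=(1-\sigma)C_s+\frac{\sigma}{s}(1+u)C_s',\qquad F(1)=\sigma c_{s-1},\qquad c_{s-1}=\omega W.
\end{equation*}
\end{lemma}

\begin{proof}
For $\bm{x}\in\Omega$, the polynomial $F(\bm{\xi}\cdot\bm{x})$ vanishes on $\Omega\setminus\{\bm{x}\}$.
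Hence \eqref{design} gives $(F*h)(1)=F(1)h(1)$ if $\deg h<s$.
Taking $h=C_{s-1}$, we get $\sigma c_{s-1}=F(1)>0$.
Taking multiples of $1-u$ for $h$, we see that $(F-C_s)/\sigma$ is the monic orthogonal polynomial of degree $s-1$ for the weight $(1-u)(1-u^2)^{(m-3)/2}$.
The same is true of $(1+u)C_s'/s-C_s$, because $C_s'$ is an orthogonal polynomial for the weight $(1-u^2)^{(m-1)/2}$.
This proves the formula for $F$, and setting $u=1$ in it gives $F(1)=\sigma\omega W$.
\end{proof}

Explicitly, for $s=4,5,6$, respectively, $F(u)$ equals
\begin{gather*}
    u^4+\sigma u^3-\frac{3(2-\sigma)u^2+3\sigma u}{m+4}+\frac{3(1-\sigma)}{(m+2)(m+4)},\\
    u^5+\sigma u^4-\frac{2(5-2\sigma)u^3+6\sigma u^2}{m+6}+\frac{3(5-4\sigma)u+3\sigma}{(m+4)(m+6)},\\
    u^6+\sigma u^5-\frac{5(3-\sigma)u^4+10\sigma u^3}{m+8}+\frac{15(3-2\sigma)u^2+15\sigma u}{(m+6)(m+8)}-\frac{15(1-\sigma)}{(m+4)(m+6)(m+8)}.
\end{gather*}
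The lemma also gives
\begin{gather}
    F(-1)=\pm(1-\sigma)(m-1)\omega,\qquad F'(-1)=\pm\big(s-(s-1)\sigma\big)(m+s-2)\omega, \label{at -1}\\
    M_1=\frac{|\Omega|}{m}=\frac{(m+1)(m+2)\cdots(m+s-3)}{(s-1)!}\,W. \label{M1}
\end{gather}
By \eqref{M1} and since $\Omega$ is not tight, the bounds \eqref{DGS bounds} become
\begin{equation}\label{range}
    \frac{s}{m+2s-2}\leqslant\sigma<1.
\end{equation}
In particular, $F(0)\neq0$ and $F(-1)\neq0$.
We write $\sigma=a/b$ with coprime integers $0<a<b$, and define the positive integer
\begin{equation*}
    Y=aW=(m-1)b+(m+2s-3)a.
\end{equation*}

\section{Polynomials vanishing modulo a prime power}\label{sec: method}

Fix a prime $p$, let $v$ be the $p$-adic valuation on $\mathbb{Q}$, and abbreviate $\nu_k=v(m+k)$.
We call a rational number \emph{integral} if its valuation is nonnegative, and a \emph{unit} if its valuation is zero.
A polynomial $g\in\mathbb{Q}[u]$ of degree less than $s$ \emph{vanishes modulo $p^k$} if $v(g(\alpha_i))\geqslant k$ for all $i$.
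When $k=0$, we call $g$ \emph{admissible}.
Part (ii) of the next lemma is analogous to \cite[Lemma~3.1]{LMMST}.
The rank argument in its proof is that of Larman, Rogers, and Seidel \cite{LRS} and Nozaki \cite{Noz}.

\begin{lemma}\label{key lemma}
Assume that $g=\sum_l\varphi_lC_l$ vanishes modulo $p^k$.
Then
\begin{enumerate}[\upshape(i)]
\item $v(c_l\varphi_l)\geqslant k$ for all $l$;
\item $v\big((g*g)(\alpha_i)\big)\geqslant2k$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we may take $k=0$.
For a polynomial $h$, let $[h]$ be the matrix $(h(\bm{x}\cdot\bm{y}))_{\bm{x},\bm{y}\in\Omega}$.
The columns of $[g]$ are polynomial functions of degree less than $s$, so the rank of $[g]$ is at most $\binom{m+s-2}{s-1}+\binom{m+s-3}{s-2}<|\Omega|$.
Hence $-g(1)$ is a rational eigenvalue of $[g]-g(1)I$.
This matrix has integral entries, so $g(1)$ is integral, and therefore so are all the entries of $[g]$.
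By \eqref{design} and \eqref{Funk-Hecke}, we have $[g][C_l]=c_l\varphi_l[C_l]$ for $l<s$, and $[g]^2=[g*g]$.
Thus $c_l\varphi_l$ is a rational eigenvalue of $[g]$, and $(g*g)(\alpha_i)$ is an entry of $[g]^2$.
\end{proof}

The \emph{Newton polygon} of a polynomial $\sum_jP_ju^{n-j}$ with nonzero rational zeros is the lower convex hull of the points $(j,v(P_j))$.
Its slopes are the valuations of the zeros.
An edge of slope $\lambda$ from $j_0$ to $j_1$ has the \emph{residual polynomial}
\begin{equation*}
    \sum_{j=j_0}^{j_1}\frac{P_j}{P_{j_0}\,p^{\lambda(j-j_0)}}\,u^{j_1-j}\bmod p.
\end{equation*}
Its nonzero terms correspond to the points lying on the edge, and its roots are the residues of $p^{-\lambda}\beta$ for the zeros $\beta$ of valuation $\lambda$.
Consequently:
\begin{itemize}
\item[(N)] All slopes are integers, and each residual polynomial splits over $\mathbb{F}_p$ with nonzero roots. For $p=2$, each residual polynomial is a power of $u+1$.
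\end{itemize}

Number the inner products so that $v(\alpha_1)\leqslant\dots\leqslant v(\alpha_s)$, and set $e_i=\max\{0,-v(\alpha_i)\}$.
We call $\alpha_i$ a \emph{pole} if $e_i>0$.
Let $r$ be the number of poles, and set
\begin{equation*}
    \Phi(u)=\prod_{i\leqslant r}\Big(1-\frac{u}{\alpha_i}\Big),\qquad \Psi(u)=\prod_{i>r}(u-\alpha_i).
\end{equation*}
Then $r$ is the least index $j$ minimizing $v(f_j)$, we have $v(f_r)=-(e_1+\dots+e_r)$, and $F/f_r$ is a unit multiple of $\Phi\Psi$.
If $e_2>0$ and $j$ is the last index with $e_j=e_2$, then $v(f_j)=-e_1-(j-1)e_2$, whereas $v(\sigma)\geqslant-e_1$.
Hence
\begin{equation}\label{e2 bound}
    e_2\leqslant\max\Big\{0,\ \max_{j\geqslant2}\frac{v(\sigma)-v(f_j)}{j-1}\Big\}.
\end{equation}

\begin{lemma}\label{eigenvalue conditions}
The following hold:
\begin{enumerate}[\upshape(i)]
\item if $\sigma$ is integral, then $r<s$;
\item $v(M_l)+le_2\geqslant0$ for $1\leqslant l\leqslant s-2$.
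\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Lagrange polynomial $L_i=F/((u-\alpha_i)F'(\alpha_i))$ is admissible, so $c_{s-1}/F'(\alpha_i)$ is integral by Lemma~\ref{key lemma}\,(i).
By Lemma~\ref{shape of F},
\begin{equation*}
    1=\sum_{i=1}^sL_i(1)=\sum_{i=1}^s\frac{\sigma}{1-\alpha_i}\cdot\frac{c_{s-1}}{F'(\alpha_i)}.
\end{equation*}
If $r=s$, then every summand has positive valuation, which is absurd.

(ii) Let $g=\binom{p^{e_2}u}{l}$ if $e_1=e_2$, and let $g=(1-u/\alpha_1)\binom{p^{e_2}u}{l}$ if $e_1>e_2$.
Then $g$ is admissible.
Since $\deg g\leqslant l+1$, the Gegenbauer coefficient $\varphi_l$ is the coefficient of $u^l$, which has valuation $le_2-v(l!)$.
Now apply Lemma~\ref{key lemma}\,(i).
\end{proof}

We will apply Lemma~\ref{key lemma}\,(ii) at a pole $\gamma$, say with $v(\gamma)=-e$.
If $g=\sum_ig_iu^i$, then by \eqref{Wick} the number $(g*g)(\gamma)$ is the sum of the terms $T_{i,j}=g_ig_jM_{(i+j)/2}w_{i,j}(\gamma)$ with $i\equiv j\pmod2$, and
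\begin{equation}\label{term bound}
    v(T_{i,j})\geqslant v(g_i)+v(g_j)+v(M_{(i+j)/2})-e\min\{i,j\}.
\end{equation}
We split $T_{i,i}$ into the two terms
\begin{equation*}
    D_i=i!\,g_i^2M_i\gamma^i\qquad\text{and}\qquad T_{i,i}-D_i.
\end{equation*}
For the second of these, the bound \eqref{term bound} improves by $2e$.
Note that $v(M_j)$ is nonincreasing in $j$ and can be read off from \eqref{M1}.

In the rest of this section, we study the primes dividing $b$.
For such a prime, we write $E=v(b)=-v(\sigma)$, and we note that
\begin{equation}\label{W mod p}
    v\big(W-(m+2s-3)\big)=E+v(m-1)>0.
\end{equation}

\begin{lemma}\label{b even}
If $b$ is even, then $m$ is odd.
\end{lemma}

\begin{proof}
Let $p=2$, and suppose that $b$ and $m$ are even.
Then $W$ is a unit by \eqref{W mod p}.
We apply (N) to the polynomial with zeros $2\alpha_i$.
Up to a vertical shift, its Newton polygon is given by the list $\Lambda=\big(v(2^{j-1}f_j/\sigma)\big)_{j=0}^s$.

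Let $s=4$.
Then $\Lambda=(E-1,\,0,\,1-\nu_4,\,2-\nu_4,\,3-\nu_2-\nu_4)$.
If $\nu_4\geqslant2$, then $\nu_2=1$ and the last slope is $1/2$.
If $\nu_4=1$, then $\nu_2\geqslant2$, and \eqref{e2 bound} gives $e_2\leqslant(1+\nu_2)/3$.
As $v(M_2)=-1-\nu_2$, this contradicts Lemma~\ref{eigenvalue conditions}\,(ii).

Let $s=5$.
If $\nu_6=1$, then $e_2\leqslant(1+\nu_4)/3$ by \eqref{e2 bound} and $v(M_3)=-3-\nu_4$, contradicting Lemma~\ref{eigenvalue conditions}\,(ii).
Hence $\nu_4=1$ and $x:=3-\nu_6\leqslant1$.
We have $\Lambda=(E-1,0,y,x,z,x)$, where $y>x=z$ if $E=1$, and $y=x<z$ if $E\geqslant2$.
If $x=1$, then the last slope is $1/4$.
If $x\leqslant0$, then the residual polynomial of the horizontal edge is one of
\begin{equation*}
    u^2+u+1,\quad u^3+u^2+1,\quad u^5+u^4+u^2+u+1,\quad u^4+u^3+u^2+1.
\end{equation*}
Each possibility violates (N).

Let $s=6$, and assume first that $\nu_6\geqslant2$, so that $\nu_4=\nu_8=1$.
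With $x=3-\nu_6$, we have $\Lambda=(E-1,0,0,2,y,x,x)$, where $y>x$ if $E=1$, and $y=x$ if $E\geqslant2$.
If $x=1$, then the last slope is $1/4$.
If $x=0$, or if $x<0$ and $E\geqslant2$, then the horizontal edge has one of the residual polynomials
\begin{equation*}
    u^6+u^5+u^4+u+1,\quad u^5+u^4+u^2+u+1,\quad u^2+u+1,
\end{equation*}
which violates (N).
If $x<0$ and $E=1$, then the first slope is at least $x/4$, so $e_1\leqslant(1+\nu_6)/4$.
As $v(M_4)=-4-\nu_6$, this contradicts Lemma~\ref{eigenvalue conditions}\,(ii).

It remains to treat $s=6$ and $\nu_6=1$.
One of $\nu_4,\nu_8$ equals $2$, the other is at least $3$, and
\begin{equation*}
    \Lambda=(E-1,\ 0,\ 1-\nu_8,\ 3-\nu_8,\ {\geqslant}\,3-\nu_8,\ 3-\nu_8,\ 4-\nu_4-\nu_8).
\end{equation*}
If $\nu_4=2$, then the last slope is $1/4$.
Hence $\nu_8=2$.
Now $e_2\leqslant\max\{2,(3+\nu_4)/5\}$ by \eqref{e2 bound} and $v(M_3)=-3-\nu_4$, so Lemma~\ref{eigenvalue conditions}\,(ii) forces $\nu_4=3$.
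Then $e_1+e_2=E+2$ and $e_3=\dots=e_6=1$.
The polynomial $2u(1-u/\alpha_1)(1-u/\alpha_2)$ is therefore admissible, and its coefficient $\varphi_1=2+6/((m+2)\alpha_1\alpha_2)$ has valuation $1$.
Since $v(c_1)=-2$, this contradicts Lemma~\ref{key lemma}\,(i).
\end{proof}

\begin{proposition}\label{denominator}
Assume that $p$ divides $b$.
Then one of the following holds:
\begin{enumerate}[\upshape(A)]
\item $r=1$, $\nu_{2s-4}\leqslant v(s-1)$, and
\begin{equation*}
    v(W)\geqslant(s-2)E+v(s-1)-\nu_{2s-4}\geqslant(s-2)E;
\end{equation*}
\item $s=5$, $p\geqslant5$, and $\nu_4=3E$.
\end{enumerate}
Moreover, if $s=5$ and $p=3$, then $\nu_4=1$.
\end{proposition}

\begin{proof}
If $p=2$, then $m$ is odd by Lemma~\ref{b even}, so all the $f_j/\sigma$ are integral and $r=1$.
If $p$ is odd, then $p$ divides at most one of $m+2s-4$, $m+2s-6$, and $m+2s-8$.
In this case, the list $\big(v(f_j/\sigma)\big)_{j=0}^s$ is as follows for $s=4,5,6$:
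\begin{gather*}
    \big(E,\ 0,\ v(3)-\nu_4,\ v(3)-\nu_4,\ v(3)-\nu_2-\nu_4\big),\\
    \big(E,\ 0,\ -\nu_6,\ v(3)-\nu_6,\ x,\ x\big),\qquad x=v(3)-\nu_4-\nu_6,\\
    \big(E,\ 0,\ v(5)-\nu_8,\ v(5)-\nu_8,\ x,\ x,\ x-\nu_4\big),\qquad x=v(15)-\nu_6-\nu_8.
\end{gather*}
Since the last slope cannot be $1/3$, we see that
\begin{equation}\label{p=3}
    \nu_4>0\ \text{ if }(p,s)=(3,5),\qquad \nu_8=0\ \text{ if }(p,s)=(3,6).
\end{equation}
The lists now show that $r\in\{1,2,4,6\}$, that $v(f_2/\sigma)=v(s-1)-\nu_{2s-4}$ for odd $p$, and that $r=2$ if and only if $\nu_{2s-4}>v(s-1)$.

\smallskip
\emph{Case 1: $r\leqslant2$.}
Set $l=s-1-r$, $\gamma=\alpha_r$, and $e=e_r$.
Fix $i>r$, and let $g=\Phi\Psi/(u-\alpha_i)$.
The coefficients of $g$ are integral, $g_l$ is a unit, $v(g_{l+1})\geqslant e$, and $v(g_{s-1})=e_1+\dots+e_r$.
We claim that
\begin{equation}\label{dominance}
    v\big((g*g)(\gamma)\big)=v(c_l)-le.
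\end{equation}

Let $p$ be odd.
By \eqref{w examples}, the bound \eqref{term bound} for $T_{s-1,s-1}$ improves by $v(s-1)$.
If $r=1$, then $e=E$ and $v(M_{s-1})+v(s-1)\geqslant v(M_l)$, so all the terms other than $D_l$ have valuation at least $v(M_l)-(l-1)e$.
If $r=2$, then $v(M_{l+1})=v(M_l)$ and $\nu_{2s-4}-v(s-1)=e_1+e_2-E$.
In this case, $v(T_{s-1,s-1})\geqslant v(M_l)-le+E$, and the remaining terms other than $D_l$ have valuation at least $v(M_l)-(l-1)e$.
This proves \eqref{dominance} if $p\nmid l!$.

By \eqref{p=3}, the only other possibility for odd $p$ is that $p=3$, $r=1$, and $s\in\{5,6\}$.
Then $v(l!)=1$ and $\nu_{2s-4}=0$.
The terms other than $D_{l-1},D_l,D_{l+1}$ have valuation at least $v(M_l)-(l-2)e$.
Both $D_{l-1}$ and $D_{l+1}$ have valuation at least $v(M_l)-(l-1)e+1$.
The extra $1$ comes from the factorial, except for $D_2$ with $s=5$, where it comes from $M_2=(m+4)M_3$ and \eqref{p=3}.
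Hence \eqref{dominance} holds.

Let $p=2$, so that $r=1$ and $m$ is odd.
Then the $C_k$ have integral coefficients, and $v(c_k)=v(M_0)+v(k!)$.
Write $g=\sum_k\varphi_kC_k$.
The $\varphi_k$ are integral, $\varphi_l$ is a unit, and $v(\varphi_{l+1})=e$.
In $(g*g)(\gamma)=\sum_kc_k\varphi_k^2C_k(\gamma)$, the $k^{\mathrm{th}}$ summand has valuation
\begin{equation*}
    v(M_0)+v(k!)+2v(\varphi_k)-ke.
\end{equation*}
If $l=3$, then this is smallest exactly for $k=l$.
If $l\in\{2,4\}$, then $f_s/\sigma$ is a unit, and hence so are $\alpha_2,\dots,\alpha_s$.
Thus $g\equiv(u+1)^l\equiv C_l\pmod2$, so $v(\varphi_k)\geqslant1$ for $k<l$, and again the minimum is attained only at $k=l$.
The claim is proved.

The polynomial $g$ is zero at $\alpha_j$ for $j\neq i$, and $g(\alpha_i)$ is a unit multiple of $\Psi'(\alpha_i)$.
Therefore, Lemma~\ref{key lemma}\,(ii) and \eqref{dominance} give
\begin{equation*}
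    v(c_l)-le\geqslant2v(\Psi'(\alpha_i)).
\end{equation*}
Choose $i>r$ so that $d=v(1+\alpha_i)$ is maximal.
By \eqref{at -1}, both $\Psi(-1)$ and $\Psi'(-1)$ have valuation at least $\kappa:=v(\sigma\omega/f_r)$.
From $\Psi'(\alpha_i)\equiv\Psi'(-1)\pmod{p^d}$, we get $v(\Psi'(\alpha_i))\geqslant\min\{d,\kappa\}$.
From $v(\alpha_i-\alpha_j)\geqslant v(1+\alpha_j)$ for $j>r$, we get $v(\Psi'(\alpha_i))\geqslant\max\{\kappa-d,0\}$.
Adding these two bounds yields $2v(\Psi'(\alpha_i))\geqslant\kappa$, so
\begin{equation}\label{main inequality}
    v(c_l)\geqslant le+v(\sigma\omega/f_r).
\end{equation}
By Lemma~\ref{shape of F},
\begin{equation*}
    c_{s-2}=\frac{m+2s-4}{s-1}\,\omega W,\qquad c_{s-3}=\frac{m+2s-6}{s-2}\,c_{s-2}.
\end{equation*}
If $r=1$, then \eqref{main inequality} gives (A).
If $r=2$, then it gives $v(W)\geqslant le>0$.
This is impossible, because in that case $p$ divides $m+2s-4$, and so $W\equiv1\pmod p$ by \eqref{W mod p}.

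\smallskip
\emph{Case 2: $r=s\in\{4,6\}$.}
Here $\nu_2>v(3)$ if $s=4$, and $\nu_4>v(15)$ if $s=6$.
By \eqref{W mod p}, we have $v(W)=v(s-1)$, and then \eqref{M1} gives $v(M_{s/2})=-\nu_{s-2}$.
On the other hand, $e_2\leqslant\nu_{s-2}/(s-1)$ by \eqref{e2 bound}.
This contradicts Lemma~\ref{eigenvalue conditions}\,(ii) with $l=s/2$.

\smallskip
\emph{Case 3: $r=4$ and $s\in\{5,6\}$.}
Set $\rho=-v(f_4/\sigma)>0$, so that $\rho=\nu_4-v(3)$ if $s=5$, and $\rho=\nu_6-v(15)$ if $s=6$.
There are two shapes of the Newton polygon:
\begin{itemize}
\item If $3E>\rho$, then $e_1=E$ and $e_2=e_3=e_4=\rho/3$. By (N), we have $E\geqslant2$ and $\rho\leqslant3E-3$.
\item If $3E\leqslant\rho$, then $e_1=\dots=e_4=(E+\rho)/4$, and the residual polynomial has the form $u^4+\varepsilon u^3+\eta$ with $\eta\neq0$. This is separable in characteristic three, so $p\geqslant5$ by (N).
\end{itemize}
In both cases, \eqref{W mod p} gives $v(W)=v(3)$.
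With $l=s-2$, it follows from \eqref{M1} that $v(M_j)=v(3)$ for $1\leqslant j<l$, and that $v(M_l)=v(M_{l+1})$ equals $-\rho$ if $s=5$ and $-\rho-v(5)$ if $s=6$.
Consider the truncation
\begin{equation*}
    g=\frac{f_0u^{s-1}+f_1u^{s-2}+\dots+f_{s-2}u}{f_4}.
\end{equation*}
It is admissible by a classical argument: its coefficients are integral, and $g(\gamma)=-(f_{s-1}+f_s/\gamma)/f_4$ at each pole $\gamma$.
We have $v(g_{l+1})=\rho+E$, $v(g_l)=\rho$, and $v(g_j)\geqslant\rho$ for $j<l$, except that $g_1=1$ when $s=6$.

Suppose that $3E>\rho$, and take $\gamma=\alpha_1$.
Then
\begin{equation*}
    v(D_l)=v(l!)+2\rho+v(M_l)-lE\leqslant1+\rho-lE\leqslant-2-(l-3)E.
\end{equation*}
If $s=6$, then the terms involving $g_1$ have valuation at least $-E>v(D_l)$.
All other terms besides $D_l$ have valuation at least $2\rho+v(M_l)-(l-1)E$, which exceeds $v(D_l)$ since $E\geqslant2>v(l!)$.
Hence $(g*g)(\gamma)$ is not integral, contradicting Lemma~\ref{key lemma}\,(ii).

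Thus $3E\leqslant\rho$ and $p\geqslant5$.
Set $e=(E+\rho)/4$.
If $s=5$, then Lemma~\ref{eigenvalue conditions}\,(ii) gives $3e\geqslant\rho$, so $\nu_4=\rho=3E$ and (B) holds.
Suppose that $s=6$, and let $\gamma$ be any pole.
Then $v(D_1)=-e$.
By \eqref{w examples}, we have $v(T_{5,5})\geqslant E-e$, and since $\rho\geqslant3e$, the remaining terms other than $D_4$ are integral.
Lemma~\ref{key lemma}\,(ii) therefore forces
\begin{equation*}
    D_4/D_1=24g_4^2M_4\gamma^3/M_1\equiv-1\pmod p.
\end{equation*}
Hence all the roots of $u^4+\varepsilon u^3+\eta$ have the same cube $\theta\neq0$.
The derivative of this quartic is $u^2(4u+3\varepsilon)$, so it has at least three distinct roots and is divisible by $u^3-\theta$.
But then its coefficient of $u$ is $-\theta\neq0$, a contradiction.

Finally, if $s=5$ and $p=3$, then (A) holds.
Thus $f_4/\sigma$ is integral, and $\nu_4=1$ by \eqref{p=3}.
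\end{proof}

\section{Proof of Theorem~\ref{main theorem}}\label{sec: proof}

We now show that Assumption~\ref{assumption} is contradictory.
For even $s$, the argument is based on the number
\begin{equation}\label{Z}
    Z=\frac{\sigma W}{m+s-2}=1+\sigma-\frac{(s-1)(1-\sigma)}{m+s-2}.
\end{equation}
Since $\sigma W=m-1+\sigma(m+2s-3)$, it follows from \eqref{range} that
\begin{equation}\label{Z range}
    1<Z<2.
\end{equation}

\begin{lemma}\label{Z integral}
If $s=4$, then $Z\in\mathbb{Z}$.
If $s=6$, then $3Z\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $p$ divide $b$.
Then Proposition~\ref{denominator}\,(A) holds.
In particular, $f_s/\sigma$ is integral, so $\nu_{s-2}\leqslant1$ and $v(Z)\geqslant(s-3)E-1\geqslant0$.

Now let $p\nmid b$, and suppose that $\delta:=-v(Z)>0$.
By \eqref{Z}, the number $(s-1)(1-\sigma)/(m+s-2)$ has valuation $-\delta$.
If $s=4$, then $v(f_4)=-\delta-\nu_4$, whereas $v(f_j)\geqslant-\nu_4$ for $j<4$.
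Thus $r=4$, contradicting Lemma~\ref{eigenvalue conditions}\,(i).
If $s=6$, then $v(f_6)=v(3)-\delta-\nu_6-\nu_8$, whereas $v(f_j)\geqslant-\nu_6-\nu_8$ for $j<6$.
The same lemma gives $\delta\leqslant v(3)$.
\end{proof}

\subsection*{Four distances}

By Lemma~\ref{Z integral}, the number $Z$ is an integer, contradicting \eqref{Z range}.

\subsection*{Six distances}

By Lemma~\ref{Z integral} and \eqref{Z range}, we have $Z\in\{4/3,5/3\}$.
We can rewrite \eqref{Z} as
\begin{equation*}
    3a(m+9)=b\big((3Z-3)(m+9)+30-15Z\big),
\end{equation*}
so $m+9$ divides $10b$ if $Z=4/3$, and divides $5b$ if $Z=5/3$.
By Proposition~\ref{denominator}, $b^4$ divides $Y=b(m+4)Z$, so $(m+4)Z$ is a positive multiple of $b^3$.
Hence $b^3<(m+9)Z\leqslant40b/3$, and $b\in\{2,3\}$.
If $b=2$, then $m$ is odd by Lemma~\ref{b even}, so $8$ does not divide $(m+4)Z$.
If $b=3$, then $81$ divides $m+4$, whereas $m+9\leqslant30$.
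Both cases are impossible.

\subsection*{Five distances}

Let $s=5$.
We first study the primes dividing $m+6$.
Observe that
\begin{equation}\label{Y for s=5}
    \sigma W=\sigma-7+(1+\sigma)(m+6),\qquad Y=(a+b)(m+6)-(7b-a).
\end{equation}
By Proposition~\ref{denominator} and Lemma~\ref{b even}, the integers $b$ and $m+6$ are coprime.

\begin{lemma}\label{m+6}
Let $L=(m+6)/\gcd(m+6,Y)$.
Then $L\in\{1,5,25\}$.
Moreover, if $L=25$, then $a\equiv b\pmod5$.
\end{lemma}

\begin{proof}
Let $p$ divide $m+6$, and set $\nu=\nu_6$, $S=v(\sigma)\geqslant0$, and $R=v(5-2\sigma)$.
Note that $v(Y)\geqslant v(W)$.
We show that $v(Y)\geqslant\nu-v(5)$, unless $p=5$, $\nu=2$, and $\sigma\equiv1\pmod5$.

\smallskip
\emph{The prime $p=2$.}
If $\nu=1$, then $e_1=\dots=e_4=(1+\nu_4)/4$ and $v(M_3)=v(W)-3-\nu_4$.
Hence $v(W)\geqslant1$ by Lemma~\ref{eigenvalue conditions}\,(ii), as required.
Suppose that $\nu\geqslant2$, so that $\nu_4=1$.
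The polynomial $P(u)=4(m+6)F(u/2)$ equals
\begin{equation*}
    \frac{m+6}{8}(u^5+2\sigma u^4)-(5-2\sigma)u^3-6\sigma u^2+\frac{6}{m+4}\big((5-4\sigma)u+2\sigma\big).
\end{equation*}
For $\nu=2,3,4$, its Newton polygon has the slope $1/4$, the residual polynomial $u^4+u^2+1$, and the slope $-1/2$, respectively.
Hence $\nu\geqslant5$ by (N).
Then $P\equiv u(u+1)^2\pmod2$, so two zeros of $P$ are units, and $P(1)\equiv0\pmod4$.
Direct evaluation gives $P(1)\equiv2\sigma\pmod4$, so $S>0$.
By \eqref{Y for s=5}, we have $v(W)=-S$.
But then \eqref{M1} gives $v(|\Omega|)=-S<0$, which is absurd.

\smallskip
\emph{The prime $p=3$.}
The valuations of the $(m+6)f_j$ are
\begin{equation*}
    \big(\nu,\ \nu+S,\ R,\ 1+S,\ 1+v(5-4\sigma),\ 1+S\big).
\end{equation*}
One of the last two entries equals $1$.
If $R=0$, then the edge starting at $j=2$ has slope strictly between $0$ and $1$.
Hence $R>0$, that is, $\sigma\equiv1\pmod3$, and $v(W)\geqslant1$ by \eqref{Y for s=5}.
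We may thus assume that $\nu\geqslant2$.
Then
\begin{equation*}
    \frac{m+6}{3}\,F\equiv xu^3+u^2+u+1\pmod3,\qquad\text{where }x=\frac{5-2\sigma}{3}.
\end{equation*}
This does not split over $\mathbb{F}_3$ if $x\equiv\pm1$, so it equals $(u-1)^2$.
Hence $r=3$ and $\alpha_4\equiv\alpha_5\equiv1\pmod3$.
It follows that $(m+6)F(1)/3\equiv0\pmod9$, which means that $v(W)\geqslant3$ by Lemma~\ref{shape of F}.

We may thus assume that $\nu\geqslant4$.
By \eqref{Y for s=5}, we have $\sigma\equiv7\pmod{27}$, so the list above is $(\nu,\nu,2,1,1,1)$.
If $\nu=4$, then the first residual polynomial is $u^3+\varepsilon u+\eta$ with $\varepsilon\neq0$.
This is separable, so it cannot have three nonzero roots in $\mathbb{F}_3$.
Hence $\nu>4$, and we have $e_3=1$ and $e:=e_1=e_2=(\nu-2)/2\geqslant2$.
The polynomial $g=(u-\alpha_5)\Phi$ vanishes modulo $3$.
Its coefficients are integral, with $v(g_2)\geqslant1$, $v(g_3)\geqslant e+1$, and $v(g_4)=2e+1$.
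Moreover, $v(M_j)=v(W)-1$ for $1\leqslant j\leqslant3$, and $v(M_4)=v(W)-1-\nu$.
At $\gamma=\alpha_1$, we get $v(D_4)=v(W)-2e$, and all other terms have larger valuation by \eqref{term bound}.
Lemma~\ref{key lemma}\,(ii) now gives $v(W)\geqslant2e+2=\nu$.

\smallskip
\emph{The primes $p\geqslant5$.}
We may assume that $\nu>v(5)$.
Then $v(m+1)=v(5)$.
Hence $M_1,M_2,M_3$ have valuation $\mu:=v(W)+v(5)$, and $v(M_4)=\mu-\nu$.
Since $\min\{R,S\}\leqslant v(5)<\nu$, we have $r=2$ if $R\leqslant S$, and $r=3$ if $R>S$.
The sum of the poles is integral, so $e_1=e_2$.
We write $x\sim y$ if $x/y\equiv1\pmod p$.

Suppose that $r=3$.
Then $2\sigma\sim5$ and $S=v(5)$.
By \eqref{Y for s=5}, $\sigma W$ is a unit, so $\mu=0$.
Set $\Pi=\alpha_1\alpha_2\alpha_3\sim-f_3=6\sigma/(m+6)$.
Take the admissible polynomial $g=u\Phi$ and a pole $\gamma$ with $v(\gamma)=-e_3$.
We have $v(g_j)\geqslant(j-1)e_3$ for all $j$, and $v(g_4)=\nu-S$.
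By \eqref{term bound}, all terms are integral except possibly $D_1=M_1\gamma$ and $D_4=24M_4\gamma^4/\Pi^2$.
Since $D_1$ is not integral, Lemma~\ref{key lemma}\,(ii) gives $D_4\sim-D_1$, that is,
\begin{equation*}
    \frac{\gamma^3}{\Pi}\sim-\frac{(m+2)(m+4)(m+6)\Pi}{24}\sim-2\sigma\sim-5.
\end{equation*}
Taking valuations, we get $2(e_1-e_3)=v(5)$.
Thus $p\neq5$ and $e_1=e_3$, so $\gamma^3\sim-5\Pi$ for all three poles.
The residues of $p^{e_1}\alpha_1,p^{e_1}\alpha_2,p^{e_1}\alpha_3$ sum to zero, so the sum of their cubes is three times their product.
This gives $-15\equiv3\pmod p$, a contradiction.

Hence $r=2$.
Set $e=e_1$ and $\gamma=\alpha_1$.
For $g=u\Phi$, we have $v(D_1)=\mu-e$, and all other terms have valuation at least $\mu$.
Therefore $\mu\geqslant e\geqslant1$.
By \eqref{Y for s=5}, this forces $\sigma\equiv7\pmod p$ if $p\geqslant7$, and $S=0$ if $p=5$.
In both cases, $R=0$ and $\nu=2e$.
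Next, take $g=u^2\Phi$.
Since $\gamma^2\sim-\alpha_1\alpha_2\sim-f_2$, we have
\begin{equation*}
    D_2\sim\frac{4(5-2\sigma)M_2}{m+6},\qquad D_4\sim24M_4\sim-\frac{12M_2}{m+6},
\end{equation*}
and all other terms have valuation at least $\mu-e>\mu-\nu$.
Hence
\begin{equation*}
    \frac{m+6}{M_2}\,(g*g)(\gamma)\equiv8(1-\sigma)\pmod p.
\end{equation*}
If $\sigma\not\equiv1\pmod p$, then Lemma~\ref{key lemma}\,(ii) gives $\mu\geqslant\nu$, as required.
If $\sigma\equiv1\pmod p$, then $p=5$ and $W$ is a unit, so $\mu=e=1$ and $\nu=2$.
\end{proof}

Write $b=b_1b_2$, where $b_1$ collects the prime powers satisfying Proposition~\ref{denominator}\,(A), and $b_2$ collects the others.
Then $b_1^3$ divides $Y$ and $b_2^3$ divides $m+4$, and all prime factors of $b_2$ are at least $5$.
Since $b$ is coprime to $m+6$, the positive integer $LY/(m+6)$ is divisible by $b_1^3$.
By \eqref{Y for s=5}, this integer is less than $L(a+b)$, and $m+6$ divides $L(7b-a)$.
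Hence
\begin{equation}\label{size}
    b_1^3<L(a+b)<2Lb,\qquad b_2^3\leqslant m+4<7Lb.
\end{equation}
Thus $b_1^2<2Lb_2$ and $b_2^2<7Lb_1$, which give $b_1^3<28L^3$.
As $L\leqslant25$, we obtain $b_1<81$.

\begin{lemma}\label{b1}
We have $b_1\in\{1,3\}$.
\end{lemma}

\begin{proof}
Set $V=\sigma W$, so that $(1+\sigma)(m+7)=V+8$.
Expanding $F$ at $1$ gives
\begin{multline*}
    (m+4)(m+6)F(1+u)=(m+4)(m+6)\big(u^5+(5+\sigma)u^4\big)\\
    +2(m+4)(3m+27+2V)u^3+2(m+4)(2m+18+3V)u^2\\
    +(m+3)(m+9+4V)u+(m+1)V.
\end{multline*}
Let $p$ divide $b_1$.
Then $v(V)\geqslant2E+v(4)$ by Proposition~\ref{denominator}\,(A), and so $v(m+7)=E+v(8)$.
We list the valuations of the above coefficients, from $u^5$ down, and apply (N).

If $p\geqslant5$, then the list is $(0,\,-E,\,{\geqslant}\,0,\,{\geqslant}\,0,\,0,\,{\geqslant}\,2E)$.
There is an edge of slope $E/3$, so $p^E\geqslant125$.
If $p=3$ and $E\geqslant2$, then $\nu_4=1$ and the list is $(1,\,1-E,\,{\geqslant}\,0,\,{\geqslant}\,0,\,0,\,{\geqslant}\,2E)$.
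There is an edge of slope $(E-1)/3$, so $p^E\geqslant81$.
Both conclusions contradict $b_1<81$.
If $p=2$, then $m\equiv9\pmod{16}$ and the list is $(0,\,-E,\,2,\,3,\,3,\,{\geqslant}\,2E+3)$.
There is an edge from $j=1$ to $j=4$, which has either a nonintegral slope or the residual polynomial $u^3+1$.
This violates (N).
\end{proof}

If $b_1=3$, then $3$ divides $m+4$ by Proposition~\ref{denominator}.
In either case, we can write $m+4=kb_1b_2^3$ with a positive integer $k$, and \eqref{size} gives $kb_2^2<7L$.

Suppose that $b_2>1$.
Then $b_2\geqslant5$, so $L>1$.
Hence $5$ divides $m+6$ and does not divide $b_2$.
It follows that $b_2\geqslant7$ and $L=25$, so that $m+4\equiv23\pmod{25}$.
Moreover, either $b_2=7$ and $kb_1\in\{1,2,3,6,9\}$, or $b_2\in\{11,13\}$ and $kb_1\in\{1,3\}$.
The residues of $kb_1b_2^3$ modulo $25$ are $18,11,4,8,12$ for $b_2=7$, are $6,18$ for $b_2=11$, and are $22,16$ for $b_2=13$.
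None of them is $23$, a contradiction.

Thus $b_2=1$, and $b=3$ because $b>1$.
By \eqref{size}, we have $27<L(a+3)\leqslant5L$, so $L=25$.
Lemma~\ref{m+6} then gives $a\equiv3\pmod5$, which is impossible since $a\in\{1,2\}$.
Theorem~\ref{main theorem} is now proved.

\section{Concluding remarks}\label{sec: remarks}

The spherical embedding of a $Q$-polynomial association scheme with $d$ classes, taken with respect to a $Q$-polynomial idempotent, is a $d$-distance set.
It is antipodal exactly when the idempotent is $Q$-bipartite \cite[Proposition~5.3]{LMMST}.
Theorem~\ref{main theorem} therefore has the following consequence, in which no $P$-polynomial or thinness hypothesis is needed.

\begin{corollary}
Consider an association scheme with $d\in\{4,5,6\}$ classes and a $Q$-polynomial idempotent of multiplicity at least three.
If the corresponding spherical embedding is a $(2d-1)$-design, then it is a tight $(2d-1)$-design, the idempotent is $Q$-bipartite, and $d\neq5$.
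\end{corollary}

Our case analysis uses the explicit form of $F$, and we make no claim here for $s\geqslant7$.
For $s=3$ and $m\geqslant3$, it is conjectured that every sharp configuration is a tight $5$-design or is derived from a tight $7$-design; see \cite{BS3}.
We have not been able to prove this.
The quantity \eqref{Z} is not an integer for the configuration of $891$ points, so a different one would be required.

Finally, the proof of Lemma~\ref{key lemma} uses the design property only up to degree $2s-2$.
At that strength, the polynomial $F$ has one more free parameter.

\begin{problem}
For $m\geqslant3$ and $s\in\{4,5,6\}$, determine the $s$-distance $(2s-2)$-designs in $S^{m-1}$.
\end{problem}

\end{document}
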